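\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\hh}{\hat h}
\newcommand{\Lb}{\overline{L}}
\newcommand{\tr}{\operatorname{tr}}

\title{Scales of heights on subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $n$-dimensional subvariety of an abelian variety over $\Qb$.
We study the points of $X$ that belong to a subgroup of rank $r$ and to no
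coset of positive dimension contained in $X$. We prove that their large
heights meet a number of dyadic intervals which is polynomial in $r$, and
that a sufficiently lacunary sequence of such points has fewer than $(n+1)r$
terms. The method of Vojta, Faltings and R\'emond gives bounds exponential in
$r$ for both quantities. We do not improve the exponential bound for the
number of points within one dyadic interval.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the dependence on the rank in the Mordell--Lang
theorem. We prove that, on a subvariety of any dimension of an abelian
variety, points whose heights have very different orders of magnitude are
close to being linearly independent. As a result, the non-special points in a
group of rank $r$ occupy only polynomially many scales of heights.

The finiteness theorem is due to Faltings \cite{Fa91,Fa94}, who extended the
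method of Vojta \cite{Vo}, and to Hindry \cite{Hi} for the passage to groups
of finite rank. R\'emond \cite{Re00a,Re00b} made it quantitative. Uniform
bounds of the form $c^{1+r}$ were obtained by Dimitrov--Gao--Habegger and
K\"uhne for curves, by Gao--Ge--K\"uhne \cite{GGK} in all dimensions, and by
Han--Luo--Yu \cite{HLY} for semiabelian varieties. For curves of genus $g$,
Yu--Yuan--Zhou \cite{YYZ} brought the base of the exponential down to
$1+3\log g/g$.

These works count large points in two steps. Vojta's inequality limits the
number of scales at which points occur, and an inequality going back to
Mumford limits the number of points at each scale. Each inequality is applied
within a narrow cone of the Mordell--Weil space, so each step gives a bound
exponential in $r$. One would like to know whether the number of points is in
fact polynomial in $r$. \emph{We do not settle that question.} What we settle
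is its first half, the number of scales.

Let us fix the setting. Let $A$ be an abelian variety of dimension $g$ over
$\Qb$, embedded in $\PP^q$ by a basis $X_0,\dots,X_q$ of sections of a
symmetric very ample line bundle $L$. Let $\Lb$ be $L$ with its canonical
adelic metric \cite{Zh}. We write $\hh(x)=\langle x,x\rangle=|x|^2$ for the
N\'eron--Tate height. Subvarieties are closed and irreducible, and the height
of a subvariety $Y$ is $h(Y)=\Lb^{\dim Y+1}\cdot Y\geq0$. The embedding is
measured by
\begin{equation}\label{e:hA}
h_A=1+\sum_v\gamma_v,\qquad
\gamma_v=\sup_{A(\C_v)}\Big|\log\max_j\|X_j\|_v\Big|.
\end{equation}
Let $X\subset A$ be a subvariety of dimension $n\geq1$ and put
$H_X=h(X)+h_A$. We denote by $X^\circ$ the set of points of $X(\Qb)$ lying on
no translate of a non-zero abelian subvariety contained in $X$. A sequence
$x_1,\dots,x_k$ in $X^\circ$ is called \emph{$\Lambda$-lacunary} if
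\begin{equation}\label{e:lac}
\hh(x_1)\geq\Lambda H_X,\qquad
\hh(x_{i+1})\geq\Lambda\,\hh(x_i)\quad(1\leq i<k).
\end{equation}
The closest earlier result is the following inequality
\cite[Th\'eor\`eme 1.1]{Re00a}; see also \cite[Theorem A.1]{GGK}.

\begin{thm}[R\'emond]\label{t:rem}
There exist $c,\Lambda>1$, depending on $(A,L,X)$, such that no
$\Lambda$-lacunary sequence $x_1,\dots,x_{n+1}$ satisfies
$\langle x_i,x_{i+1}\rangle\geq(1-1/c)|x_i||x_{i+1}|$ for all $i$.
\end{thm}

\noindent
After covering $\R^r$ by cones, this bounds the length of a lacunary sequence
in a group of rank $r$ by $n c_1^{\,r}$, with $c_1=c_1(c)$. Our main result
replaces the exponential by a polynomial.

\begin{thm}\label{t:main}
There is a constant $c$, depending only on $q$ and $\deg X$, such that for
every subgroup $\Gamma\subset A(\Qb)$ of rank at most $r$, $r\geq1$:
\begin{itemize}
\item[(i)] if $\log\Lambda\geq c\,r^{4n}\log(2r)$, every $\Lambda$-lacunary
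sequence in $X^\circ\cap\Gamma$ has fewer than $16ng^2r^2$ terms;
\item[(ii)] the heights $\hh(x)\geq H_X$, $x\in X^\circ\cap\Gamma$, meet at
most $c\,r^{4n+2}\log(2r)$ of the intervals $[2^j,2^{j+1})$.
\end{itemize}
\end{thm}

If one does not ask for the size of $\Lambda$, the bound becomes linear.

\begin{thm}\label{t:lin}
For every $r\geq1$ there exists $\Lambda=\Lambda(A,L,\deg X,r)$ such that
every $\Lambda$-lacunary sequence contained in a subgroup of rank at most $r$
has at most $(n+1)r-1$ terms.
\end{thm}

\begin{rmk}\rm
The bound of Theorem \ref{t:lin} is attained for $r=1$, and for no $r$ can it
be lowered below $nr$. Take $A$ simple of dimension $n+1$ and $X$ a
hypersurface, so that $X^\circ=X(\Qb)$. Choose positive integers $m_i$ with
$m_{i+1}^2\geq\Lambda m_i^2$. The $n$ ample divisors
$[m_1]^{-1}X,\dots,[m_n]^{-1}X$ have a curve in common, hence common points
$P$ of arbitrarily large height. The multiples $m_iP$ of $r$ such points, of
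rapidly increasing heights, form a $\Lambda$-lacunary sequence with $nr$
terms.
\end{rmk}

These statements are not reached by a better count of cones. Indeed $\R^r$
contains exponentially many almost orthogonal directions, about which Theorem
\ref{t:rem} says nothing. The number of points handled at once has to grow
with $r$. The generalized Vojta inequality of R\'emond and Dill \cite{Re05,Di}
allows any number of factors, but its constants are doubly exponential in that
number, which is too large for Theorem \ref{t:main}(ii).

The proof runs as follows. Take $N\gg r$ points $x_i$, lying on subvarieties
$Y_i$, and let $G$ be the Gram matrix of their directions. The matrix
$\tau(\tau+G)^{-1}$ defines a nef class on $\prod Y_i$ whose height at $(x_i)$
is less than $r\tau$. We write its volume as the expectation of a random
determinant. This shows that the class stays big after we subtract enough to
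make the height negative. A small section then has large index at $(x_i)$ by
the Cauchy inequalities, and the product theorem lowers the dimension of one
$Y_i$. We always work with $N$ factors of the same dimension, taken from a
longer sequence. In this way the constants are raised to a power only $n$
times, instead of $nN$ times.

The descent on product subvarieties is that of Faltings \cite{Fa91} and
R\'emond \cite{Re00a}. The use of the arithmetic Siu inequality in Vojta's
method is due to Yuan; see \cite{YYZ}. Real matrices of linear relations were
used to prove height inequalities by Habegger \cite{Ha} and R\'emond
\cite{Re09}. Our determinant is an expected characteristic polynomial of the
kind studied by Marcus--Spielman--Srivastava \cite{MSS}, although we need none
of their results.

Theorem \ref{t:main} is proved in Section \ref{s2} and Theorem \ref{t:lin} in
Section \ref{s3}. Section \ref{s4} contains two consequences.

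\smallskip\noindent
Notation: sums over places, heights and arithmetic intersection numbers are
taken over a large enough number field, with the usual absolute normalization.
The height $h(F)$ of a polynomial is the Weil height of its vector of
coefficients. The letter $C$ denotes constants depending only on $q$. Note
that $n<g\leq q$ if $X^\circ\neq\emptyset$.

\section{Polynomial bound for the number of scales}\label{s2}

We derive Theorem \ref{t:main} in Section \ref{s2.1} from two statements: a
positivity estimate, Lemma \ref{l:pos}, and a descent step, Proposition
\ref{p:desc}. Their proofs occupy Sections \ref{s2.2} and \ref{s2.3}.

\subsection{Proof of Theorem \ref{t:main}}\label{s2.1}

Let $p_i:A^N\to A$ be the projections. For a rational symmetric $N\times N$
matrix $S$, set
\[
\Lb_S=\sum_iS_{ii}\,p_i^*\Lb+
\sum_{i<j}S_{ij}\big((p_i+p_j)^*\Lb-p_i^*\Lb-p_j^*\Lb\big).
\]
The height of $(x_i)$ with respect to $\Lb_S$ is
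$\sum_{i,j}S_{ij}\langle x_i,x_j\rangle$. For $z\in\Z^N$ the theorem of the
cube gives an isometry $\Lb_{zz^t}\simeq\varphi_z^*\Lb$, where
$\varphi_z=\sum z_ip_i$. A rational matrix $S\geq0$ is a sum of matrices
$zz^t$ with positive rational coefficients, so $\Lb_S$ is then nef.

Let $Y_1,\dots,Y_N\subset A$ be subvarieties of dimensions $u_i\geq1$. Put
$Y=\prod Y_i$ and $U=\sum u_i$. The volume $V(S)=L_S^U\cdot Y$ is a polynomial
in $S$, so it is defined for real $S$. If $I_l$ is the matrix whose only
non-zero entry is a $1$ in position $(l,l)$, we put
\[
\partial_lV(S)=\frac{d}{ds}\Big|_{s=0}V(S+sI_l)=U\,L_S^{U-1}L_{I_l}\cdot Y .
\]
Fix an embedding $\Qb\subset\C$. Give $W=\operatorname{Lie}A(\C)$ the
Hermitian metric of the invariant form $\omega$ representing $c_1(L)$. Let
$T_i\subset W$ be the tangent space to $Y_i$ at a random point of law
$\omega^{u_i}/\deg Y_i$, these points being independent. Let $S_T$ be the
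compression of $S\otimes I$ to $T=\bigoplus T_i\subset\C^N\otimes W$. Since
$c_1(L_S)$ is represented by $S\otimes\omega$, we have
\begin{equation}\label{e:det}
V(S)=V(I)\;\E\det S_T .
\end{equation}
In particular $V(aSa)=V(S)\prod a_i^{2u_i}$ for $a=\operatorname{diag}(a_i)$.

Let $e_1,\dots,e_N\in\R^r$ be unit vectors with Gram matrix $G$, and set
$Q_\tau=\tau(\tau I+G)^{-1}$ for $\tau>0$. As $G$ has rank at most $r$ and
trace $N$,
\begin{equation}\label{e:Q}
\frac{\tau}{\tau+N}\,I\leq Q_\tau\leq I,\qquad \tr(Q_\tau G)<r\tau .
\end{equation}
We call $\tau\in(0,\frac1{2r}]$ \emph{admissible} for $(e_i,Y_i)$ if
\begin{equation}\label{e:adm}
2r\tau\,\partial_lV(Q_\tau)<\tfrac12V(Q_\tau)\qquad\text{for some }l .
\end{equation}

\begin{lem}\label{l:pos}
Let $N=16g^2r^2$. If the $Y_i$ have finite stabilizers and degrees at most
$D$, then $\tau=\big(16r(g+3)D^g\big)^{-1}$ is admissible, whatever the $e_i$.
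\end{lem}

\begin{prop}\label{p:desc}
There is $C_0=C_0(q)$ with the following property. Let $N,D\geq2$, and let
$x_1,\dots,x_N$ be non-torsion points of a subgroup of rank at most $r$. View
$e_i=x_i/|x_i|$ as unit vectors of $\R^r$. Let $Y_i\ni x_i$ be subvarieties of
positive dimension and of degree at most $D$, and let $\tau$ be admissible for
$(e_i,Y_i)$. Suppose that $D'\geq(ND/\tau)^{C_0N^2}$, that
$0<\delta\leq1/D'$, and that for all $i$
\begin{equation}\label{e:hyp}
h(Y_i)+h_A\leq\delta\,\hh(x_i),\qquad \hh(x_{i+1})\geq D'\,\hh(x_i).
\end{equation}
Then for some $i$ there is a subvariety $Y'\subset Y_i$ containing $x_i$ with
\[
\dim Y'=\dim Y_i-1,\qquad\deg Y'\leq D',\qquad
h(Y')+h_A\leq D'\delta\,\hh(x_i).
\]
\end{prop}

Granting these, we prove Theorem \ref{t:main}. Let $N=16g^2r^2$. With the
value of $\tau$ in Lemma \ref{l:pos}, we may take $D'=(ND)^{CN^2}$ in
Proposition \ref{p:desc}. Define
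\[
D_0=2\deg X,\qquad D_{j+1}=(ND_j)^{CN^2},\qquad
\Lambda=D_1\cdots D_n,\qquad \delta_j=D_1\cdots D_j/\Lambda .
\]
Then $\delta_n=1$, and $\delta_j\leq1/D_{j+1}$ for $j<n$. By induction
$\log D_j\leq(2CN^2)^j\log(ND_0)$, so $\log\Lambda\leq c\,r^{4n}\log(2r)$.

Let $x_1,\dots,x_k$ be $\Lambda$-lacunary in $X^\circ\cap\Gamma$. Consider the
families of subvarieties $Y_i\subset X$ with $x_i\in Y_i$ whose codimensions
$j_i$ in $X$ satisfy
\begin{equation}\label{e:state}
\deg Y_i\leq D_{j_i},\qquad h(Y_i)+h_A\leq\delta_{j_i}\hh(x_i).
\end{equation}
By \eqref{e:lac}, the choice $Y_i=X$ is such a family. Choose one with
$\sum j_i$ maximal. No $j_i$ equals $n$, because $Y_i=\{x_i\}$ would give
$\hh(x_i)+h_A\leq\hh(x_i)$. Each $Y_i$ has finite stabilizer, because
$x_i\in X^\circ$.

If $k>n(N-1)$, then $N$ of the $j_i$ have a common value $j$. Apply Lemma
\ref{l:pos} and Proposition \ref{p:desc} to these $N$ points, with $D=D_j$,
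$D'=D_{j+1}$ and $\delta=\delta_j$. One $j_i$ increases and \eqref{e:state} is
preserved, which contradicts maximality. Hence $k<nN$, and (i) follows.

For (ii), put $\lambda=\lceil\log_2\Lambda\rceil+1$. Consider the integers $j$
such that $[2^j,2^{j+1})$ contains one of the heights in question. At most
$\lambda+1$ of them satisfy $2^j<\Lambda H_X$. Among the others, those in a
given class modulo $\lambda$ provide a $\Lambda$-lacunary sequence. So there
are at most $\lambda+1+nN\lambda$ in all. Enlarging $c$ gives (ii).\qed

\subsection{Proof of Lemma \ref{l:pos}}\label{s2.2}

Let $\Pi_i$ be the orthogonal projection of $W$ onto $T_i$, and
$\Pi_i^\perp=I-\Pi_i$. We first show that
\begin{equation}\label{e:eta}
\E\,\Pi_i^\perp\geq D^{-g}I .
\end{equation}
Put $\Psi=\deg Y_i\cdot\E\,\Pi_i^\perp$. A vector in the kernel of $\Psi$ is
tangent to $Y_i$ at every smooth point. Its flow therefore preserves $Y_i$,
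and the vector is zero since the stabilizer is finite. Thus $0<\Psi\leq DI$.

For $w\in W$ and a real linear form $\xi$ on $W$, we have on $T_i$
\[
u_i\,\xi\wedge\iota_w\omega\wedge\omega^{u_i-1}=\xi(\Pi_iw)\,\omega^{u_i}.
\]
Take $w\in H_1(A,\Z)$ and $\xi\in H^1(A,\Z)$, and integrate over $Y_i$. The
left side gives an integer, so $\Psi$ preserves the lattice $H_1(A,\Z)$. (It
is built from the classical endomorphism of Morikawa and Matsusaka attached to
the curve class $L^{u_i-1}\cdot Y_i$.) Hence $\det\Psi\geq1$, the least
eigenvalue of $\Psi$ is at least $D^{1-g}$, and \eqref{e:eta} follows.

Next we compute \eqref{e:det}. On $\C^r\otimes W$ consider
\[
P=\tau I+\sum_ie_ie_i^t\otimes I,\qquad
M=\tau I+\sum_ie_ie_i^t\otimes\Pi_i^\perp .
\]
Define $\Theta:T\to\C^r\otimes W$ by $\Theta(w_i)=\sum e_i\otimes w_i$. Then
$(Q_\tau)_T=I-\Theta^*P^{-1}\Theta$ and $M=P-\Theta\Theta^*$. It follows that
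\[
\det(Q_\tau)_T=\frac{\det M}{\det P},\qquad
(Q_\tau)_T^{-1}=I+\Theta^*M^{-1}\Theta .
\]
The matrix $P$ is not random. Write
$\widetilde\E f=\E(f\det M)/\E\det M$ for the tilted expectation.
Differentiating \eqref{e:det}, we get
\begin{equation}\label{e:ratio}
\frac{\partial_lV(Q_\tau)}{V(Q_\tau)}
=u_l+\widetilde\E\tr\big(M^{-1}(e_le_l^t\otimes\Pi_l)\big)
\leq g+\widetilde\E\tr\big(M^{-1}(e_le_l^t\otimes I)\big).
\end{equation}

To estimate the last term, remove one factor at a time. Set
\[
M_i=M-e_ie_i^t\otimes\Pi_i^\perp,\qquad
B_i=(e_i^t\otimes I)M_i^{-1}(e_i\otimes I),\qquad
B_i'=\Pi_i^\perp B_i\Pi_i^\perp,
\]
and $\alpha_i=\tr B_i$, $\beta_i=\tr B_i'$. The matrices $M_i$ and $B_i$ do
not depend on $T_i$. Since $M\geq M_i\geq\tau I$,
\begin{equation}\label{e:alpha}
\tr\big(M^{-1}(e_ie_i^t\otimes I)\big)\leq\alpha_i\leq g/\tau .
\end{equation}
Moreover $\det M=\det M_i\,\det(I+B_i')$, and
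\[
\tr\big(M^{-1}(e_ie_i^t\otimes\Pi_i^\perp)\big)
=\tr\big(B_i'(I+B_i')^{-1}\big)\geq\frac{\beta_i}{1+\beta_i}.
\]
The sum over $i$ of the left side is $\tr(I-\tau M^{-1})\leq rg$. So at every
point of the probability space, $\beta_i\geq1$ for at most $2rg$ indices. By
\eqref{e:alpha},
\begin{equation}\label{e:large}
\sum_i\widetilde\E\big(\alpha_i\mathbf 1_{\beta_i\geq1}\big)\leq 2rg^2/\tau .
\end{equation}

Let $\E_i$ be the expectation in $T_i$ alone. We have
$\beta_i\leq\det(I+B_i')\leq\exp\beta_i$, and
$\E_i\beta_i\geq D^{-g}\alpha_i$ by \eqref{e:eta}. Hence
\[
\E_i\big(\alpha_i\mathbf 1_{\beta_i<1}\det(I+B_i')\big)
\leq3\alpha_i\leq3D^g\,\E_i\det(I+B_i').
\]
Multiplying by $\det M_i$ and integrating, we obtain
$\widetilde\E(\alpha_i\mathbf 1_{\beta_i<1})\leq3D^g$. Together with
\eqref{e:ratio}--\eqref{e:large}, this gives an index $l$ with
\[
2r\tau\,\frac{\partial_lV(Q_\tau)}{V(Q_\tau)}
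\leq2r\tau\,(g+3D^g)+\frac{4r^2g^2}{N}\leq\frac18+\frac14 .
\]
So \eqref{e:adm} holds.\qed

\subsection{Proof of Proposition \ref{p:desc}}\label{s2.3}

We begin by listing the results that we quote. The first two are standard;
see \cite{BGS,Zh}.
\begin{itemize}
\item[(a)] The Faltings height $h_F(Z)$ of a subvariety of $\PP^q$ and the
height of its Chow form differ by at most $C\deg Z$. For $Z\subset A$, they
differ from $h(Z)$ by at most $Ch_A\deg Z$. If $Z\subsetneq\PP^u$ with
$u\leq q$, the Chow form yields a non-zero form on $\PP^u$ vanishing on $Z$,
of degree at most $q\deg Z$ and height at most $h_F(Z)+C\deg Z$.

\item[(b)] (Arithmetic B\'ezout.) Let $R$ be a form of degree $k$ that does
not vanish identically on a subvariety $Z\subset A$. Each component $Z'$ of
$Z\cap\{R=0\}$ satisfies $\deg Z'\leq k\deg Z$ and
$h(Z')\leq k\,h(Z)+(h(R)+Ckh_A)\deg Z$.

\item[(c)] (Yuan \cite{Yu}; see \cite[Chapter 5]{YZ} for the adelic form.)
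Let $\Lb_1,\Lb_2$ be nef adelic $\mathbb Q$-line bundles on a projective
variety of dimension $U$ over a number field. If
$\Lb_1^{U+1}>(U+1)\Lb_1^U\Lb_2$, then a positive multiple of $\Lb_1-\Lb_2$ has
a non-zero section of sup norm at most $1$ at every place.

\item[(d)] (Faltings' product theorem. This is a weakened form of the explicit
version of Evertse \cite[\S1, Corollary]{Ev}.) Let $N\geq2$,
$0<\varepsilon\leq1$ and $\Omega=(2U/\varepsilon)^{10U}$. Let $\Phi\neq0$ be a
form on $\prod\PP^{u_i}$ over $\Qb$, of multidegree $(k_i)$, with
$k_i/k_{i+1}\geq\Omega$. Suppose that $\Phi$ has index at least $\varepsilon$
at $(z_i)$ for the weights $(k_i)$. Then for some $i$ the point $z_i$ lies on
a subvariety $Z\subsetneq\PP^{u_i}$ with $\deg Z\leq\Omega$ and
$k_ih_F(Z)\leq\Omega\,(k_1+\dots+k_N+h(\Phi))$.
\end{itemize}
Here the index for the weights $(k_i)$ is the least value of
$\sum|\mu_i|/k_i$ over the monomials $w_1^{\mu_1}\cdots w_N^{\mu_N}$ of the
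Taylor expansion, $w_i$ being local coordinates on the $i$-th factor.

Put $h_i=\hh(x_i)$, $x=(x_i)$ and $K=ND/\tau$. Note that $U\leq qN$. The
constants $C$ below do not depend on $C_0$, which is chosen last. By (b), it
is enough to find an index $i$ and a form $R$ such that
\begin{equation}\label{e:goal}
R(x_i)=0,\qquad R|_{Y_i}\neq0,\qquad
\deg R\leq K^{CN^2},\qquad h(R)\leq K^{CN^2}\delta h_i .
\end{equation}

\medskip\noindent
\textit{Step 1. Local coordinates.}
Fix $i$ and write $u=u_i$. The Chow form of $Y_i$ has degree at most $D$ in
each variable. So there are linear forms $\ell_0,\dots,\ell_u$, with integer
coefficients in $[0,D]$, having no common zero on $Y_i$. They define a finite
map $\pi_i:Y_i\to\PP^u$ of degree $\deg Y_i$.

Let $P_j(\ell;Z)$ be the minimal polynomial of $X_j$ over
$\Qb[\ell_0,\dots,\ell_u]$. It is homogeneous, monic in $Z$, and of degree at
most $D$. It divides the polynomial in $(t,Z)$ obtained by evaluating the Chow
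form at the linear forms $t_0\ell_k-t_k\ell_0$ ($1\leq k\leq u$) and
$Z\ell_0-t_0X_j$, the variables $t$ standing for $\ell$. By (a), Gelfond's
inequality and \eqref{e:hyp},
\begin{equation}\label{e:Pj}
h(P_j)\leq D^C\delta h_i .
\end{equation}
None of the forms $\ell_0$ and $\partial_ZP_j(\ell;X_j)$ vanishes identically
on $Y_i$. If one of them vanishes at $x_i$, it satisfies \eqref{e:goal} and we
are done. We assume from now on that this happens for no $i$.

Put $y_j=(X_j/\ell_0)(x_i)$, $t_k=(\ell_k/\ell_0)(x_i)$ and
$w=(\ell_k/\ell_0-t_k)_{1\leq k\leq u}$. The polynomial
$f_j(w,z)=P_j(1,t+w;y_j+z)$ vanishes at the origin, and
$\Delta_j=\partial_zf_j(0,0)\neq0$. Let $z_j(w)$ be the formal solution of
$f_j=0$ with $z_j(0)=0$. The completed local ring of $Y_i$ at $x_i$ is a
quotient of $\Qb[[w]]$ of dimension $u$, hence is equal to it. So $Y_i$ is
smooth at $x_i$, with local coordinates $w$, and $X_j/\ell_0=y_j+z_j(w)$.

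For a polynomial $f$, let $|f|_v$ be the sum of the absolute values of its
coefficients if $v\mid\infty$, and their maximum otherwise. Set
\[
\lambda_v=\max_j|f_j|_v\geq1,\qquad
\zeta_v=\min_j|\Delta_j|_v/\lambda_v\leq1,\qquad
\rho_{i,v}=\begin{cases}\zeta_v^2/16&\text{if }v\mid\infty,\\
\zeta_v^2&\text{otherwise.}\end{cases}
\]
By \eqref{e:Pj} we have $\sum_v\log\lambda_v\leq D^Ch_i$. The product formula
for the $\Delta_j$ then gives
\begin{equation}\label{e:rho}
\sum_v\log(1/\rho_{i,v})\leq D^Ch_i .
\end{equation}
For $|w|_v,|z|_v\leq1$ we have
$|f_j-\Delta_jz|_v\leq\lambda_v\max(|w|_v,|z|_v^2)$. It follows that $z_j$
converges, with $|z_j|_v\leq1$, on the polydisc $|w|_v<\rho_{i,v}$. For
$v\mid\infty$ this is Rouch\'e's theorem on the circle $|z|=\zeta_v/4$. At a
finite place, $z\mapsto z-f_j/\Delta_j$ is a contraction of the ball
$\|z\|\leq\rho/\zeta_v$ in the Tate algebra of any radius $\rho<\zeta_v^2$.

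We thus get an analytic map $\psi_{i,v}$ from this polydisc to $Y_i(\C_v)$. As
$1$ is a combination of the $y_j$ with integer coefficients in $[0,D]$, we
have $\max|y_j+z_j|_v\leq\kappa_v\max|y_j|_v$. Here $\kappa_v=1+(q+1)D$ if
$v\mid\infty$, and $\kappa_v=1$ otherwise. By \eqref{e:hA},
\begin{equation}\label{e:frame}
\|\ell_0\|_v(x_i)\leq e^{2\gamma_v}\kappa_v\,
\|\ell_0\|_v\big(\psi_{i,v}(w)\big).
\end{equation}

\medskip\noindent
\textit{Step 2. A small section.}
Let $l$ be as in \eqref{e:adm}. Choose rational numbers
$b_i\in(1/h_i,2/h_i)$, and put $B=\operatorname{diag}(b_i)$ and
$a=\operatorname{diag}(h_i^{-1/2})$. By \eqref{e:det}--\eqref{e:adm}, the
following strict inequalities hold for $S=aQ_\tau a$ and $\theta=2r\tau/h_l$:
\begin{gather}
\frac{\tau}{4N}B<S<B,\qquad 0<\theta<b_l,\qquad
\theta\,\partial_lV(S)<\tfrac12V(S),\label{e:S}\\
\sum_{i,j}S_{ij}\langle x_i,x_j\rangle-\theta h_l<-\tau .\label{e:neg}
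\end{gather}
We replace $S$ and $\theta$ by rational approximations for which they still
hold. Put $\overline{\mathcal M}=\Lb_S-\theta\Lb_{I_l}$.

Let $\Lb_1$ be $\Lb_S$ with its archimedean metrics multiplied by
$e^{-\eta}$, where $\eta>0$. Let $\Lb_2=\theta\Lb_{I_l}$. Both are nef, and on
$Y$
\[
\Lb_1^{U+1}\geq(U+1)\,\eta\,V(S),\qquad
\Lb_1^U\Lb_2=\Lb_S^U\Lb_2+\eta\,\theta\,\partial_lV(S).
\]
The bundles $\Lb_B-\Lb_S$ and $\Lb_B-\Lb_2$ are nef as well. Using
\eqref{e:hyp} we find
\[
\Lb_S^U\Lb_2\leq\Lb_B^{U+1}
=(U+1)V(B)\sum_i\frac{b_i\,h(Y_i)}{(u_i+1)\deg Y_i}
\leq(U+1)N\delta\,V(B).
\]
Also $V(B)\leq(4N/\tau)^UV(S)$ by \eqref{e:S}. Hence (c) applies with
\begin{equation}\label{e:etaval}
\eta=3(U+1)N(4N/\tau)^U\delta\leq K^{CN}\delta .
\end{equation}
We obtain $m\geq1$ and a non-zero $s\in H^0(Y,m\mathcal M)$ whose sup norm is
at most $e^{m\eta}$ at the archimedean places and at most $1$ at the others.
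Replacing $s$ by a power, we may make $m$ as divisible as we wish. Put
$d_i=mb_i$ and $d=\sum d_i$. Then
\begin{equation}\label{e:d}
m\leq d_ih_i\leq2m,\qquad h_A\,d\leq2N\delta m .
\end{equation}

We now pass to sections of $\bigotimes p_i^*L^{d_i}$. The matrix
$S'=B-S+\theta I_l$ is rational and positive. Write $S'=\sum c_zzz^t$, a
finite sum over non-zero $z\in\Z^N$ with rational $c_z>0$. Then
$m\sum c_z\leq m\tr S'\leq2d$. For $J=(j_z)$, the products
$s_J=\prod_z(\varphi_z^*X_{j_z})^{mc_z}$ are sections of $mL_{S'}$, and at
every point
\begin{equation}\label{e:sJ}
e^{-2\gamma_vd}\leq\max_J\|s_J\|_v\leq e^{2\gamma_vd}.
\end{equation}
Each $F_J=s\,s_J$ is a section of $\bigotimes p_i^*L^{d_i}$ on $Y$.

\medskip\noindent
\textit{Step 3. The index is large.}
Let $\sigma$ be the index of $s$ at $x$ for the weights $(d_i)$. Let
$\mu=(\mu_i)$ be an exponent that realizes it, in the coordinates of Step 1.
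The coefficients of the proper divisors of $w^\mu$ vanish. Hence the
coefficient of $w^\mu$ in $s$ is a well-defined non-zero element $\xi$ of the
fibre of $m\mathcal M$ at $x$. The corresponding coefficient of $F_J$ is
$\xi\,s_J(x)$.

Fix $v$ and choose $J$ with $\|s_J(x)\|_v\geq e^{-2\gamma_vd}$. Divide $F_J$
by the product of the $d_i$-th powers of the forms $\ell_0$ of the $N$
factors, and compose with the maps $\psi_{i,v}$. The Cauchy inequalities for
this analytic function, with \eqref{e:frame} and \eqref{e:sJ}, give
\[
\log\|\xi\|_v\leq\log\sup\|s\|_v+d\,(6\gamma_v+\log\kappa_v)
+\sum_i|\mu_i|\log(1/\rho_{i,v}).
\]
The sum over $v$ of the left side is $-m$ times the height of $x$ for
$\overline{\mathcal M}$. It exceeds $m\tau$ by \eqref{e:neg}. So
\eqref{e:rho} and \eqref{e:d} yield
\[
\tau\leq\eta+ND^C\delta+D^C\sigma .
\]
For $C_0$ large, the first two terms add up to at most $\tau/2$, by
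\eqref{e:etaval} and $\delta\leq1/D'$. Therefore $\sigma\geq K^{-C}$.

\medskip\noindent
\textit{Step 4. The product theorem.}
Choose $J$ with $s_J(x)\neq0$ and put $F=F_J\neq0$. The map
$\pi=\prod\pi_i:Y\to\prod\PP^{u_i}$ is finite, of degree $\nu\leq D^N$. The
norm $\Phi$ of $F$ under $\pi$ is a non-zero form of multidegree $(\nu d_i)$.

The quotient $\pi^*\Phi/F$ is integral over the local ring of $Y$ at $x$. That
ring is regular, so it contains the quotient. Since $\pi$ is \'etale at $x$,
the index of $\Phi$ at $\pi(x)$ for the weights $(\nu d_i)$ is at least
$\sigma/\nu$. It is thus at least $\varepsilon=K^{-CN}$.

To bound $h(\Phi)$, view $F$ as a function on the product of the affine cones
over the $Y_i$. For a general point $t$ of the unit polydisc at $v$, the value
$\Phi(t)$ is the product of the values of $F$ at the $\nu$ points above $t$.
The coordinates $X_j$ of such a point, on the $i$-th factor, are roots of the
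monic polynomials $P_j$. They are therefore bounded by
$R_{i,v}=\max_j|P_j|_v$. Hence $\Phi$ is bounded on the unit polydisc by
\[
\Big(\sup\|F\|_v\prod_i(e^{\gamma_v}R_{i,v})^{d_i}\Big)^{\nu},
\]
and so are its coefficients. Summing over $v$ and using \eqref{e:Pj} and
\eqref{e:etaval}--\eqref{e:sJ}, we get
\[
\nu d+h(\Phi)\leq\nu m\,K^{CN}\delta .
\]

In (d) we have $\Omega\leq K^{CN^2}$, while
$d_i/d_{i+1}\geq h_{i+1}/(2h_i)\geq D'/2$. So (d) applies when $C_0$ is large.
It gives an index $i$ and a subvariety $Z\subsetneq\PP^{u_i}$ through
$\pi_i(x_i)$ with
\[
\deg Z\leq K^{CN^2},\qquad
h_F(Z)\leq K^{CN^2}\delta\,m/d_i\leq K^{CN^2}\delta h_i .
\]
Take the form vanishing on $Z$ given by (a), and substitute
$\ell_0,\dots,\ell_{u_i}$ in it. Since $\pi_i$ is surjective and
$\delta h_i\geq1$, the result satisfies \eqref{e:goal}. This proves
Proposition \ref{p:desc}.\qed

\section{Linear bound for lacunary sequences}\label{s3}

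Proposition \ref{p:desc} holds for any number of factors. For Theorem
\ref{t:lin} we therefore only need to lower the value of $N$ in Lemma
\ref{l:pos}. This is done in Section \ref{s3.1}, at the cost of the explicit
value of $\tau$. The descent is then repeated in Section \ref{s3.2}.

\subsection{A refined positivity estimate}\label{s3.1}

\begin{lem}\label{l:ref}
Let $N=(n+1)r$ and $D\geq2$. There is $\tau_0=\tau_0(A,L,n,r,D)>0$ with the
following property. If the $Y_i$ have finite stabilizers, dimensions between
$1$ and $n$, and degrees at most $D$, then for any unit vectors $e_i\in\R^r$
some $\tau\geq\tau_0$ is admissible.
\end{lem}

\begin{proof}
First fix the $e_i$ and the $Y_i$, and keep the notation of Section
\ref{s2.2}. Number the vectors so that $e_1,\dots,e_s$ is a basis of their
complex span $\mathcal E$. For $s\leq k\leq N$ let
\[
\mathcal K_k=\{\phi\in\operatorname{Hom}(\mathcal E,W):
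\phi(e_i)\in T_i\text{ for }i\leq k\}.
\]
The $T_i$ depend algebraically on the random points. So the dimensions of
$\mathcal K_k$ and of its images under $\phi\mapsto\phi(e_l)$ are almost
surely constant.

We claim that for some $l$, almost surely every $\phi\in\mathcal K_N$ vanishes
at $e_l$. Suppose not, and let $s<l\leq N$. Then
$\{\phi(e_l):\phi\in\mathcal K_{l-1}\}$ is almost surely a non-zero space, and
it is independent of $T_l$. A given non-zero vector is tangent to $Y_l$ only
along a proper algebraic subset, by \eqref{e:eta}. Hence almost surely
$\dim\mathcal K_l<\dim\mathcal K_{l-1}$. As $\dim\mathcal K_s\leq ns$, we get
\[
0<\dim\mathcal K_N\leq ns-(N-s)\leq0,
\]
which is absurd. This proves the claim.

Identify $\C^r\otimes W$ with $\operatorname{Hom}(\C^r,W)$. The kernel of
$M_0=M-\tau I$ consists of the $\phi$ with $\phi(e_i)\in T_i$ for all $i$. Let
$k$ be its almost sure dimension. By the claim, $e_le_l^t\otimes I$ almost
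surely vanishes on this kernel. Diagonalizing $M_0$, we see that
$\det M\cdot\tr\big(M^{-1}(e_le_l^t\otimes I)\big)$ is a polynomial in $\tau$
divisible by $\tau^k$, with uniformly bounded coefficients. On the other hand,
$\E\det M$ is at least a positive multiple of $\tau^k$. So the right side of
\eqref{e:ratio} stays bounded as $\tau\to0$, and all small $\tau$ are
admissible.

For fixed $\tau$, condition \eqref{e:adm} is open in $(e_i)$, which ranges
over a compact set. It depends on the $Y_i$ only through their homology
classes. Subvarieties of degree at most $D$ have finitely many homology
classes, so finitely many values of $\tau$ cover all cases.
\end{proof}

\subsection{Proof of Theorem \ref{t:lin}}\label{s3.2}

Let $N=(n+1)r$. Write $\tau_0(D)$ for the constant of Lemma \ref{l:ref}, and
define
\[
D_0=2\deg X,\quad D_{j+1}=\big(ND_j/\tau_0(D_j)\big)^{C_0N^2},\quad
\Lambda=D_1\cdots D_{nN},\quad\delta_j=D_1\cdots D_j/\Lambda .
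\]
Suppose that $x_1,\dots,x_N$ is a $\Lambda$-lacunary sequence in a group of
rank at most $r$. We construct, for $j=0,\dots,nN$, subvarieties
$Y_i\subset X$ through $x_i$ whose codimensions in $X$ add up to $j$, and such
that
\[
\deg Y_i\leq D_j,\qquad h(Y_i)+h_A\leq\delta_j\hh(x_i).
\]
For $j=0$ take $Y_i=X$. Given the family for some $j<nN$, no $Y_i$ is a point,
since $\delta_j\leq1$. The stabilizers are finite, since $x_i\in X^\circ$.
Lemma \ref{l:ref} and Proposition \ref{p:desc} then produce the family for
$j+1$.

For $j=nN$ every $Y_i$ is a point, and $\delta_j=1$ gives
$\hh(x_i)+h_A\leq\hh(x_i)$. This is impossible.\qed

\section{Applications}\label{s4}

Our theorems can be read as lower bounds for the rank. Theorem \ref{t:rem}
gives a rank of order $\log k$ for a set of points with $k$ different scales.
We obtain a power of $k$.

\begin{cor}\label{c:rank}
Let $\Sigma\subset X^\circ$ be a set of points of height at least $H_X$. If
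their heights meet $k$ dyadic intervals, then $\Sigma$ generates a group of
rank at least $(k/c)^{1/(4n+3)}$, where $c$ depends only on $q$ and $\deg X$.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:main}(ii) to the group generated by $\Sigma$, if its rank
$r$ is finite, and use $\log(2r)\leq r$.
\end{proof}

We end with the counting problem. For a group $\Gamma$ of rank $r\geq1$, the
set $X^\circ\cap\Gamma$ is finite \cite{Fa94,Hi}. Put
\[
\mathcal N(\Gamma)=\max_{H\geq H_X}
\#\{x\in X^\circ\cap\Gamma:\ H\leq\hh(x)<2H\}.
\]

\begin{cor}\label{c:count}
With $c$ as in Theorem \ref{t:main},
\[
\mathcal N(\Gamma)\leq\#\{x\in X^\circ\cap\Gamma:\hh(x)\geq H_X\}
\leq c\,r^{4n+2}\log(2r)\,\mathcal N(\Gamma).
\]
Moreover, with $\Lambda$ as in Theorem \ref{t:lin}, the heights
$\hh(x)\geq\Lambda H_X$, $x\in X^\circ\cap\Gamma$, lie in at most $(n+1)r-1$
intervals of the form $[H,\Lambda H)$.
\end{cor}

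\begin{proof}
The inequalities follow from Theorem \ref{t:main}(ii). For the last assertion,
start the first interval at the least height that is at least $\Lambda H_X$,
and each further interval at the least such height not yet covered. The left
endpoints are the heights of a $\Lambda$-lacunary sequence, to which Theorem
\ref{t:lin} applies.
\end{proof}

Thus the number of large points is polynomial, or subexponential, in $r$ if
and only if the same is true of $\mathcal N(\Gamma)$. Our argument gives no
bound for $\mathcal N(\Gamma)$, because the product theorem needs separated
heights. That half of the problem remains open.

\end{document}
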